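\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ep}{E_{\rm perc}}
\newcommand{\Em}{E_{\rm mob}}
\newcommand{\ipc}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The landscape and the mobility edge]{Percolation of the localization landscape and the mobility edge for tight binding Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The localization landscape $u$ provides an effective potential $1/u$. It has been proposed that the mobility edge of the Anderson model on $\Z^3$ is the energy at which the classically allowed region of $1/u$ starts to percolate. We locate this threshold at weak disorder $\lambda$: it lies below the mean of the potential by an amount of order $\lambda^{7/4}$. For laws with a bounded density it is therefore strictly inside the localized phase, and the two transitions are different. The main step is a proof, requiring no smoothness, that the sign clusters of positively correlated isotropic Gaussian fields with rapidly decaying correlations percolate in $\R^3$.
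\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper concerns the Anderson Hamiltonian $H=-\Delta+V$ on $\Z^3$. Its low-lying states are localized, and they are expected to give way to extended states at an energy called the mobility edge. Multiscale analysis \cite{FS} and the fractional moment method \cite{AM,ASFH} give sufficient conditions for localization, and absolutely continuous spectrum at weak disorder has recently been announced in \cite{OA}. A geometric description of the transition itself is much harder to come by.

The landscape theory of \cite{FM} offers a candidate. If $Hu=1$, then $1/u$ acts as an effective potential. Its barriers control the decay of eigenfunctions \cite{ADFJM,WZ}, and its wells count the eigenvalues, as the Landscape Law of \cite{DFM,AFMWZ} shows. Filoche, Pelletier, Delande and Mayboroda \cite{FPDM} took the next step. Their hypothesis is that a state of energy $E$ can delocalize only if the region $\{1/u\le E\}$ percolates. Their computations place the percolation threshold very close to the mobility edge, from weak disorder almost up to the critical one, and they interpret this whole part of the mobility edge as a percolation transition. On the Bethe lattice, cavity computations indicate that the two transitions differ \cite{TCT}. On $\Z^3$ we know of no rigorous result about the threshold.

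We settle the question at weak disorder. \emph{The hypothesis is true, but the two transitions do not coincide.}

Let $\{\omega_n\}_{n\in\Z^3}$ be independent, identically distributed, non-constant random variables with values in $[0,1]$, mean $a$ and variance $\sigma^2$. For $0<\lambda\le1$ let
\[
(H\varphi)_n=-\sum_{|k-n|_1=1}(\varphi_k-\varphi_n)+v_n\varphi_n,\qquad v_n=\lambda\omega_n .
\]
The uniform and binary models of \cite{FPDM} are of this form. For a finite set $S\subset\Z^3$, let $H_S$ be the restriction of the matrix $H$ to $S$, and put $u^S=H_S^{-1}1$. These functions increase with $S$. Their limit $u$ is the \emph{landscape function}; it is almost surely finite and solves $Hu=1$ (Lemma~\ref{lem:u}). The \emph{allowed region} at energy $E$ is
\[
\Omega_E=\{n\in\Z^3:\ 1/u_n\le E\}.
\]
A subset of $\Z^3$ \emph{percolates} if it has an infinite nearest-neighbor component. For $\Omega_E$ this event has probability $0$ or $1$, by ergodicity, and we set
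\[
\Ep(\lambda)=\inf\{E:\ \Omega_E\text{ percolates almost surely}\}.
\]
Unless stated otherwise, $c$ and $C$ are positive constants which depend only on the law of $\omega_0$, and so does the meaning of ``small $\lambda$''.

Our main result, proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, is a two-sided bound on the threshold.

\begin{theorem}\label{thm:main}
For all small $\lambda$,
\begin{equation}\label{eq:main}
a\lambda-C\lambda^{7/4}\ \le\ \Ep(\lambda)\ \le\ a\lambda-c\lambda^{7/4}.
\end{equation}
\end{theorem}

The exponent has a simple origin. The function $1/u$ is close to an average of $V$ over the length $\lambda^{-1/2}$, so it fluctuates around $a\lambda$ by $\lambda\cdot\lambda^{3/4}$. The substantial half of \eqref{eq:main} is the upper bound. It says that $\Omega_E$ percolates while it still occupies distinctly less than half of the space.

\subsection{Comparison with the mobility edge}
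We say that $H$ is \emph{localized} in an interval $I$ if two properties hold. First, its spectrum in $I$ is almost surely pure point, with exponentially decaying eigenfunctions. Second, $\E\sup_{\tau\in\R}|\ipc{\delta_0}{e^{-i\tau H}1_I(H)\delta_n}|$ decays exponentially in $|n|$. Let $\Em(\lambda)$ be the supremum of all $E$ such that $H$ is localized in $(-\infty,E)$. A weaker notion of localization could only increase $\Em$.

\begin{theorem}\label{thm:loc}
If $\omega_0$ has a bounded density, then for all small $\lambda$
\[
\Em(\lambda)\ge a\lambda-C\lambda^2\log(1/\lambda).
\]
\end{theorem}

This bound is essentially known. Improving on Klopp \cite{Kl}, Elgart \cite{El} proved a sharper one, with no logarithm, for a class of symmetric densities. We give a short proof which needs no symmetry. It uses a second effective potential, obtained by averaging $V$ over a longer distance, and so it shows where the discrepancy comes from. Theorems~\ref{thm:main} and~\ref{thm:loc} yield

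\begin{corollary}\label{cor:gap}
If $\omega_0$ has a bounded density, then for all small $\lambda$
\[
\Em(\lambda)-\Ep(\lambda)\ \ge\ c\lambda^{7/4}.
\]
\end{corollary}

The spectrum of $H$ contains $[\lambda\min\operatorname{supp}\omega_0,12]$, and $\min\operatorname{supp}\omega_0<a$. Hence there is an interval \emph{of spectrum} in which the allowed region percolates and all states are localized. There the Agmon distance of \cite{ADFJM,WZ} vanishes on an infinite set, although the eigenfunctions decay exponentially. On the other hand, every energy at which $\Omega_E$ fails to percolate is localized, which is the hypothesis of \cite{FPDM}. The computations in \cite{FPDM} do show a slight offset between the two thresholds, with the sign found here. Corollary~\ref{cor:gap} shows that at weak disorder an offset remains in infinite volume. Replacing $\omega_n$ by $1-\omega_n$ gives the same results for the dual landscape at the top of the spectrum.

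\subsection{The allowed region and the density of states}
It was also observed in \cite{FPDM} that at the threshold the allowed region fills about a quarter of the volume, whatever the disorder. We show that this fraction stays away from $0$ and $1/2$, while the integrated density of states $N$ is extremely small.

\begin{corollary}\label{cor:ids}
For every law as in Theorem~\ref{thm:main} and all small $\lambda$,
\[
c\le\P\{0\in\Omega_{\Ep}\}\le\tfrac12-c\qquad\text{and}\qquad N(\Ep)\le \exp(-c\lambda^{-1/4}).
\]
\end{corollary}

\subsection{Sign clusters of rough Gaussian fields}
After rescaling, the fluctuations of $u$ converge to $\phi=q*Z$, where $Z$ is white noise on $\R^3$ and
\begin{equation}\label{eq:yukawa}
q(x)=\frac{e^{-|x|}}{4\pi|x|}.
\end{equation}
We thus need $\{\phi>h\}$ to percolate for some $h>0$. Results of this type are due to Campanino and Russo \cite{CR} for independent percolation, to Drewitz, Pr\'evost and Rodriguez \cite{DPR} for the discrete free field, and to Duminil-Copin, Rivera, Rodriguez and Vanneuville \cite{DRRV} for smooth isotropic fields. The last work is the closest to ours. It allows fast polynomial decay of $q$, but it requires $q\in C^{10}$, whereas the field given by \eqref{eq:yukawa} is as rough as Brownian motion.

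\begin{theorem}\label{thm:gauss}
Let $q\ge0$ be a non-zero radial function, of class $C^1$ on $\R^3\setminus\{0\}$. Assume that for some $\beta\in(0,1]$ and $C<\infty$,
\begin{equation}\label{eq:q}
\big\|e^{\beta|x|}(q+|x||\nabla q|)\big\|_2\le C,\qquad \|q(\cdot+y)-q\|_2\le C|y|^\beta\quad(y\in\R^3).
\end{equation}
Let $\phi$ be the continuous version of $q*Z$. Then there is $h>0$ such that $\{\phi>h\}$ almost surely has an unbounded component.
\end{theorem}

The kernel \eqref{eq:yukawa} satisfies \eqref{eq:q} with $\beta=1/4$, since $|x||\nabla q|=(1+|x|)q$ and $\hat q(p)=(1+|p|^2)^{-1}$.

As in \cite{DRRV}, we start from planar crossing estimates, truncate the kernel, raise the level slightly by the Cameron--Martin formula, and exploit isotropy. The difficulty is to join crossings which lie in different planes. We avoid it by \emph{bending the planes}. On a gently curved surface, the field differs from a planar one only to second order in the slope, so the crossing estimates survive. We then let many such surfaces branch off a common flat piece, where their crossings meet for topological reasons.

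We do not prove that $(a\lambda-\Ep)\lambda^{-7/4}$ has a limit, and we give no upper bound on $\Em$. Theorem~\ref{thm:main} and Corollary~\ref{cor:ids} cover the binary model, but Theorem~\ref{thm:loc} and Corollary~\ref{cor:gap} do not.

\medskip
Section~\ref{sec:pre} compares the landscape with a linear function of the disorder. Section~\ref{sec:gauss} contains the percolation construction and proves Theorem~\ref{thm:gauss}. In Section~\ref{sec:and} we return to the Anderson model and prove the remaining results. Two technical lemmas on linear fields are proved in the Appendix.

\section{Preliminaries}\label{sec:pre}

We write $Q_L(n)=\{k\in\Z^3:|k-n|_\infty\le L\}$ and $Q_L=Q_L(0)$.

\subsection{A family of effective potentials}
For $0<\eta\le1$, let $G_\eta$ be the convolution kernel of $(\eta^2-\Delta)^{-1}$ on $\Z^3$. It is positive, its sum is $\eta^{-2}$, and Plancherel's identity gives $\|G_\eta\|_2^2\le C/\eta$ and $\|\nabla G_\eta\|_2^2\le C$. Define
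\[
w^\eta=\lambda\,G_\eta*(a-\omega),\qquad D_n^\eta=\sum_{|k-n|_1=1}\gamma(w_k^\eta-w_n^\eta),
\]
where $\gamma(s)=e^s-1-s\ge0$. Since $\gamma(s)\le s^2$ for $|s|\le1$, Hoeffding's inequality gives
\begin{equation}\label{eq:hoef}
\P\{|w_n^\eta|>s\lambda\eta^{-1/2}\}+\P\{D_n^\eta>s^2\lambda^2\}\le Ce^{-cs^2},\qquad 0<s\le1/\lambda .
\end{equation}
We use the standard exponential substitution (compare \cite{HL}). As $V=a\lambda-\eta^2w^\eta+\Delta w^\eta$, we have
\begin{equation}\label{eq:W}
He^{w^\eta}=W^\eta e^{w^\eta},\qquad\text{where}\quad W^\eta=a\lambda-\eta^2w^\eta-D^\eta .
\end{equation}
For positive $U$ and finitely supported real $\varphi$, summation by parts gives
\[
\ipc{\varphi}{H\varphi}=\sum_{\text{edges }\{n,k\}}U_nU_k\Big(\frac{\varphi_k}{U_k}-\frac{\varphi_n}{U_n}\Big)^2+\sum_n\frac{(HU)_n}{U_n}\varphi_n^2 .
\]
With $U=u$ this is the landscape uncertainty principle of \cite{ADFJM,WZ}. With $U=e^{w^\eta}$ it shows that, as quadratic forms,
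\begin{equation}\label{eq:HW}
H_S\ge W^\eta\quad\text{on }\ell^2(S),\text{ for every finite }S .
\end{equation}

The landscape corresponds to one particular value of $\eta$. From now on,
\[
m=\sqrt{a\lambda},\qquad w=w^m,\qquad D=D^m .
\]
That $1/u$ resembles a smoothed version of $V$ was pointed out in \cite{St}. We need the following precise form of this fact.

\begin{lemma}\label{lem:u}
The following hold for small $\lambda$.
\begin{enumerate}
\item[(i)] $\E(u_0-u_0^{Q_L})\le C\lambda^{-2}e^{-c\lambda L}$. In particular, $u$ is almost surely finite and $Hu=1$.
\item[(ii)] Almost surely, $m^2u\ge e^w$ on $\Z^3$.
\item[(iii)] If $|w|\le\lambda^{0.7}$ and $D\le\lambda^{1.9}$ on a finite set $S$, then $m^2u^S\le(1+C\lambda^{0.9})e^w$ on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(Y_j)$ be the simple random walk, $\mathbf E_n$ its expectation from $n$, and $\tau_S$ its exit time from $S$. Put $\Pi_j=\prod_{i=0}^j6/(6+v_{Y_i})$. Iterating the equation for $u^S$ gives
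\begin{equation}\label{eq:rw}
u_n^S=\frac16\sum_{j\ge0}\mathbf E_n[\Pi_j;\,j<\tau_S],\qquad u_n=\frac16\sum_{j\ge0}\mathbf E_n\Pi_j .
\end{equation}
Let $\varrho_j$ be the number of distinct sites among $Y_0,\dots,Y_j$. Since $6/(6+v)\le1-v/7$ on $[0,1]$, averaging over the disorder gives $\E\Pi_j\le e^{-a\lambda\varrho_j/7}$.

Once the range of the walk has $\ell$ points, it stays that way only as long as the walk remains on these points. By transience, the expected number of $j$ with $\varrho_j=\ell$ is therefore at most $C\ell$. For a walk started at $0$, $j\ge\tau_{Q_L}$ implies $\varrho_j>L$. Thus $\E(u_0-u_0^{Q_L})\le C\sum_{\ell>L}\ell e^{-a\lambda\ell/7}$, which proves (i).

By \eqref{eq:W}, and because $e^s(1-s)\le1$,
\begin{equation}\label{eq:sub}
He^w=e^w\big(m^2(1-w)-D\big)\le m^2 .
\end{equation}
Moreover $|w|\le1/a$. Iterating \eqref{eq:sub} gives $e^{w_n}\le m^2u_n+e^{1/a}\,\mathbf E_n\Pi_j$ for every $j$. The last term tends to $0$ because the series \eqref{eq:rw} converges. This proves (ii).

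Under the hypothesis of (iii), the identity in \eqref{eq:sub} gives $H_S(e^w|_S)\ge He^w\ge m^2(1-C\lambda^{0.9})$ on $S$. It remains to apply $H_S^{-1}$, whose entries are non-negative.
\end{proof}

\subsection{The rescaled field}
For $x,y\in m\Z^3$ put $\xi_y=(a-\omega_{y/m})/\sigma$ and $q_m(x)=m^{-1}G_m(x/m)$. Then
\begin{equation}\label{eq:Phi}
w_{x/m}=\kappa\,\Phi(x),\qquad \Phi(x)=\sum_{y\in m\Z^3}q_m(x-y)\,m^{3/2}\xi_y,\qquad \kappa=\sigma a^{-1/4}\lambda^{3/4}.
\end{equation}
Fix a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For $r\ge1$, let $\Phi^r$ and $\phi^r$ be the fields obtained from $\Phi$ and $\phi=q*Z$ on multiplying their kernels by $\chi(|x|/r)$. A \emph{unit cube} is a set $z+[0,1)^3$ with $z\in\Z^3$.

\begin{lemma}\label{lem:cubes}
Let $X=\phi$, with $q$ as in Theorem~\ref{thm:gauss}, or let $X=\Phi$ and $\beta=1/4$. There are constants $c,C$, independent of $m$ and $r$, such that for all distinct unit cubes $P_1,\dots,P_\ell$ and all $T\ge C$,
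\begin{align}
\P\Big\{\sup_{P_i}|X|\ge T\text{ for all }i\Big\}&\le e^{-cT^2\ell},\label{eq:c1}\\
\P\Big\{\sup_{P_i}|X-X^r|\ge Te^{-\beta r/4}\text{ for all }i\Big\}&\le e^{-cT^2\ell}.\label{eq:c2}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:couple}
Let $q$ be given by \eqref{eq:yukawa}. For each $m$ there are a coupling of $\xi$ with $Z$ and a partition of $\R^3$ into cubes of side at most $1$, with the following properties. The restrictions of the pair $(\xi,Z)$ to the different cubes are independent, and for each fixed $r$,
\[
\lim_{m\to0}\ \sup_{\text{unit cubes }P}\ \E\max_{P\cap m\Z^3}|\Phi^r-\phi^r|=0 .
\]
\end{lemma}

\subsection{Three known results}
The first is Dudley's bound \cite[Corollary 2.2.8]{VW}. Let $X$ be a separable process on a subset of a cube of side $L\ge1$ in $\R^3$, with $\P\{|X(x)-X(y)|>s|x-y|^\beta\}\le2e^{-cs^2}$ for all $s>0$. Then
\begin{equation}\label{eq:dudley}
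\E\sup_{|x-y|\le\delta}|X(x)-X(y)|\le C(c,\beta)\,\delta^\beta\sqrt{\log(L/\delta)},\qquad0<\delta\le\tfrac12 .
\end{equation}

The second is the FKG inequality of Pitt \cite{Pi}, in the form of \cite[Lemma 2.1]{DRRV}. For a continuous centered Gaussian field with non-negative covariance, any two increasing events are non-negatively correlated.

The third is the Russo--Seymour--Welsh theorem of K\"ohler-Schindler and Tassion \cite[Theorem 1]{KT}. For each $\rho\ge1$ there is an increasing homeomorphism $\psi_\rho$ of $[0,1]$ with the following property. Consider any positively associated bond percolation on $\Z^2$ which is invariant under the symmetries of the lattice. If $[-n,n]\times[-\rho n,\rho n]$ is crossed horizontally with probability $p$, then $[-\rho n,\rho n]\times[-n,n]$ is crossed horizontally with probability at least $\psi_\rho(p)$.

\section{Percolation of sign clusters: crossings on bent and branched surfaces}\label{sec:gauss}

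In this section $q$ is as in Theorem~\ref{thm:gauss}, and constants depend only on $q$. Given a large number $R$, we set
\[
r=R^{1/10},\qquad t=R^{-3/2},\qquad f=\phi^r .
\]
The kernel $q^r=q\,\chi(|\cdot|/r)$ of $f$ satisfies \eqref{eq:q} uniformly in $r$. The value of $f$ at a point depends only on the noise within distance $r$ of that point. We call $g\in C^2(\R^2)$ \emph{admissible} if
\[
|\nabla g|\le R^{-7/8}\quad\text{and}\quad|\nabla^2g|\le R^{-15/8}\qquad\text{on }\R^2 .
\]

\subsection{Flattening a surface}

\begin{lemma}\label{lem:flat}
Let $R$ be large and let $g$ be admissible. There is a continuous field $\tilde f$ on $\R^2$, with the law of $f(\cdot,0)$, such that for every square $S$ of side $20R$,
\[
\E\sup_{x\in S}|f(x,g(x))-\tilde f(x)|\le CR^{-7/4}\sqrt{\log R}.
\]
\end{lemma}

\begin{proof}
Put $\epsilon=R^{-7/4}$. On the slab $\Sigma=\R^2\times(-3r,3r)$ define
\[
\Psi(x,z)=\big(x-z\nabla g(x),\ z+g(x)\big),\qquad
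D\Psi=\begin{pmatrix}I-z\nabla^2g&-\nabla g\\ (\nabla g)^{T}&1\end{pmatrix}.
\]
Thus $D\Psi=I+A+O(\epsilon)$, where $A$ is \emph{antisymmetric} and $\|A\|^2\le\epsilon$. The same is true of the average of $D\Psi$ along any segment in $\Sigma$. Since $|(I+A)y|^2=|y|^2+|Ay|^2$, we obtain
\begin{equation}\label{eq:bilip}
|\Psi(y)-\Psi(y')|=(1+O(\epsilon))\,|y-y'|\qquad(y,y'\in\Sigma),
\end{equation}
and $J=\det D\Psi=1+O(\epsilon)$. In particular, $\Psi$ is a diffeomorphism onto an open set.

Let $X=(x,0)$, so that $\Psi(X)=(x,g(x))$. By \eqref{eq:bilip}, the image of the sphere $|y-X|=2r$ avoids the ball of radius $r$ around $\Psi(X)$. By connectedness, this ball lies in $\Psi(\Sigma)$.

The formula $\tilde Z(\varphi)=Z\big((J^{-1/2}\varphi)\circ\Psi^{-1}\big)$ defines a white noise on $\Sigma$. Hence $\tilde f(x)=\tilde Z(q^r(X-\cdot))$ has the law of $f(\cdot,0)$, while
\[
f(x,g(x))=\tilde Z\big(J^{1/2}q^r(\Psi(X)-\Psi(\cdot))\big).
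\]
Put $b(y)=|y||\nabla q^r(y)|$. Because $q^r$ is radial, \eqref{eq:bilip} gives
\[
|q^r(\Psi(X)-\Psi(y))-q^r(X-y)|\le\int_{-C\epsilon}^{C\epsilon}b\big(e^s(X-y)\big)\,ds .
\]
By Minkowski's inequality, the right-hand side has $L^2(dy)$ norm at most $C\epsilon\|b\|_2\le C\epsilon$.

The centered Gaussian field $f(x,g(x))-\tilde f(x)$ therefore has variance at most $C\epsilon^2$. Its increments have variance at most $C|x-x'|^{2\beta}$, because those of both terms do. On a grid of mesh $R^{-2/\beta}$ in $S$, the expected maximum of its modulus is at most $C\epsilon\sqrt{\log R}$. By \eqref{eq:dudley}, passing from the grid to $S$ adds at most $CR^{-2}\sqrt{\log R}$.
\end{proof}

Consider a closed rectangle in $\R^2$ with unequal sides parallel to the axes. A \emph{$g$-crossing} of it is a path in the rectangle which joins the two short sides and along which $f(x,g(x))>t$. We identify the path with its lift to the graph of $g$. The existence of a $g$-crossing is an increasing event.

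\begin{lemma}\label{lem:rsw}
There is an absolute constant $c_0>0$ with the following property. If $R$ is large and $g$ is admissible, then every rectangle with side lengths in $[R,12R]$ has a $g$-crossing with probability at least $c_0$.
\end{lemma}

\begin{proof}
It suffices to treat a $12R\times R$ rectangle $\mathcal R$. Let $f_0=f(\cdot,0)$.

The open sets $\{f_0>-t\}$ and $\{f_0<t\}$ cover a given square of side $R$. So the first contains a horizontal crossing of the square, or the second contains a vertical one. These events have the same probability, which is therefore at least $1/2$.

Call an edge of the lattice $\frac R{2n}\Z^2$ open if $f_0>-t$ on it. This percolation model has the symmetries of the lattice, and it is positively associated by the FKG inequality. A crossing in the open set $\{f_0>-t\}$ gives a lattice crossing for all large $n$. Hence, for large $n$, the square has an open crossing with probability at least $1/3$. By \cite{KT}, the set $\{f_0>-t\}$ crosses $\mathcal R$ lengthwise with probability at least $2c_0:=\psi_{12}(1/3)$.

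Next we raise the level. Fix $r_0$ with $\int_{|y|<r_0}q>0$. A constant multiple $\varphi$ of the indicator of the $r_0$-neighborhood of $\mathcal R\times\{0\}$ satisfies $\|\varphi\|_2\le CR$, and $q^r*\varphi\ge1$ on $\mathcal R\times\{0\}$. By the Cameron--Martin formula, the laws of $Z$ and $Z+4t\varphi$ are within $CtR=CR^{-1/2}$ in total variation. So $\{f_0>3t\}$ crosses $\mathcal R$ lengthwise with probability at least $2c_0-CR^{-1/2}$, and the same holds for $\{\tilde f>3t\}$.

Finally, Lemma~\ref{lem:flat} shows that $|f(x,g(x))-\tilde f(x)|\le t$ on $\mathcal R$, except on an event of probability $CR^{-1/4}\sqrt{\log R}$.
\end{proof}

\subsection{The branching construction}
For an edge $e$ of $\Z^2$, viewed as a segment, let
\[
B_e=\{x\in\R^2:\ \operatorname{dist}_\infty(x,20Re)\le8R\}\times[-R,2R].
\]
We call edges \emph{separated} if no two of them share an endpoint. Their boxes are then at distance at least $4R$ from each other.

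\begin{proposition}\label{prop:block}
Let $\eps>0$. For all sufficiently large $R$ there are events $A_e$, indexed by the edges of $\Z^2$, with the following properties.
\begin{enumerate}
\item[(a)] $A_e$ is determined by the noise in $B_e$, and $\P(A_e)\ge1-\eps$.
\item[(b)] Suppose that $A_e$ occurs for every edge of an infinite self-avoiding path $\Gamma$. Then $\{f>t\}$ contains an unbounded path. Each point of this path lies in some $B_e$ with $e\in\Gamma$, at distance at least $R$ from $\partial B_e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $c_1=c_0^6$. Choose integers $M$ and $K$ such that, with $K'=\lceil c_1K/4\rceil$,
\begin{equation}\label{eq:MK}
2(1-c_1/2)^M+(1-c_0c_1^2/16)^{K'}\le\eps .
\end{equation}
They do not depend on $R$. Define the heights
\[
z_{b,i}=3r\big((K+1)b+i\big),\qquad1\le b\le M,\quad0\le i\le K .
\]
The surfaces below interpolate between these heights over distances of order $R$. Their first and second derivatives are $O_{M,K}(R^{-9/10})$ and $O_{M,K}(R^{-19/10})$. For large $R$ they are therefore admissible, and their heights lie in $[0,R]$.

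\medskip\noindent\textbf{Step 1: stars.}
Fix a smooth $\theta:\R^2\to[0,1]$ which vanishes on $[-2,2]^2$ and equals $1$ outside $[-3,3]^2$. For $v\in\Z^2$, use coordinates centered at $20Rv$ and set
\[
g_{b,i}(x)=z_{b,0}+3ri\,\theta(x/R),\qquad1\le i\le K .
\]
For fixed $b$, these $K$ surfaces coincide above $[-2R,2R]^2$. Outside $[-3R,3R]^2$ they are the horizontal planes of heights $z_{b,i}$. We call this family the \emph{layer} $b$.

Let $S_{v,b,i}$ be the event that each of the following six rectangles has a $g_{b,i}$-crossing:
\begin{gather*}
[-6R,6R]\times[-R,R],\qquad[-R,R]\times[-6R,6R],\\
\pm\big([5R,6R]\times[-R,R]\big),\qquad\pm\big([-R,R]\times[5R,6R]\big).
\end{gather*}
The union of six such crossings is connected, and we call it a \emph{star}. It has two long arms and four end bars. By Lemma~\ref{lem:rsw} and the FKG inequality, $\P(S_{v,b,i})\ge c_1$.

\emph{Any two stars with the same $v$ and $b$ intersect.} Indeed, the horizontal arm of one and the vertical arm of the other have projections which meet in $[-R,R]^2$, and the surfaces coincide there.

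\medskip\noindent\textbf{Step 2: choosing a layer.}
Let $\cF$ be generated by the noise in all the columns $(20Rv+[-4R,4R]^2)\times\R$, $v\in\Z^2$. Put $p_{v,b,i}=\P(S_{v,b,i}\mid\cF)$. Call the index $i$ \emph{good} for $(v,b)$ if $p_{v,b,i}\ge c_1/4$. Call the layer $b$ \emph{good} at $v$ if it has at least $K'$ good indices.

The average $K^{-1}\sum_ip_{v,b,i}$ lies in $[0,1]$ and has mean at least $c_1$. So it is at least $c_1/2$ with probability at least $c_1/2$, and in that case the layer is good.

The variables $p_{v,b,i}$, $1\le i\le K$, depend only on the noise in the column of $v$ between the heights $z_{b,0}-r$ and $z_{b,K}+r$. These regions are disjoint for different $b$. Hence
\begin{equation}\label{eq:layer}
\P\{\text{no layer is good at }v\}\le(1-c_1/2)^M .
\end{equation}
If there is a good layer at $v$, let $b(v)$ be the lowest one.

\medskip\noindent\textbf{Step 3: bridges.}
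Let $e=\{v,v'\}$ with $v'=v+(1,0)$; vertical edges are treated by exchanging the coordinates. Condition on $\cF$, and suppose that $b=b(v)$ and $b'=b(v')$ exist. Let $i_1<\dots<i_{K'}$ and $i_1'<\dots<i_{K'}'$ be the first $K'$ good indices for $(v,b)$ and for $(v',b')$.

Fix a smooth $\vartheta:\R\to[0,1]$, equal to $0$ on $(-\infty,7]$ and to $1$ on $[13,\infty)$. In coordinates centered at $20Rv$, set
\[
g^l(x)=\big(1-\vartheta(x_1/R)\big)z_{b,i_l}+\vartheta(x_1/R)\,z_{b',i_l'},\qquad1\le l\le K'.
\]
Then $g^{l+1}-g^l\ge3r$ everywhere. Since the slopes are small, the graphs of the $g^l$ are at distance more than $2r$ from each other.

Let $C_l$ be the event that $S_{v,b,i_l}$ and $S_{v',b',i_l'}$ occur and that $[5R,15R]\times[-R,R]$ has a $g^l$-crossing. This crossing, the \emph{bridge}, meets an end bar of each of the two stars. Its rectangle is at distance $R>r$ from all the columns, so it exists with conditional probability at least $c_0$.

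Given $\cF$, the field $f$ is a fixed continuous function plus a centered Gaussian field generated by the noise outside the columns. The latter has non-negative covariance, since $q^r\ge0$. The FKG inequality thus applies conditionally, and
\[
\P(C_l\mid\cF)\ge c_0(c_1/4)^2 .
\]

Above the squares of side $6R$ centered at $20Rv$ and $20Rv'$, the field $f$ is $\cF$-measurable. All the other points involved in $C_l$ lie on the graph of $g^l$. As these graphs are more than $2r$ apart, the events $C_1,\dots,C_{K'}$ are conditionally independent given $\cF$.

\medskip\noindent\textbf{Step 4: conclusion.}
Let $A_e$ be the event that $b(v)$ and $b(v')$ exist and some $C_l$ occurs. It is determined by the noise in $B_e$. By \eqref{eq:layer}, Step 3 and \eqref{eq:MK}, its probability is at least $1-\eps$. This proves (a).

On $A_e$, a star of the layer $b(v)$ at $v$ is joined to a star of the layer $b(v')$ at $v'$. The layer $b(v)$ does not depend on the edge. By Step 1, the stars used by two consecutive edges of $\Gamma$ at their common vertex intersect. This proves (b).
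\end{proof}

\subsection{Removing the truncation. Proof of Theorem~\ref{thm:gauss}}\label{sec:trunc}
We use the Peierls argument in the following form.

\begin{lemma}\label{lem:peierls}
There is an absolute $\eps_0>0$ with the following property. Suppose that the edges of $\Z^2$ can have defects of two kinds. Suppose also that, for each kind and any $\ell$ separated edges, the probability that all of them have this defect is at most $\eps_0^\ell$. Then with positive probability there is an infinite self-avoiding path of edges without defects.
\end{lemma}

\begin{proof}
If no such path starts at the origin, the origin is surrounded by a dual circuit which crosses only defective edges. There are at most $n3^n$ circuits of length $n$ around the origin. At least $n/2$ of the crossed edges have a defect of the same kind, and at least $n/14$ of those can be chosen separated. The total probability is at most $\sum_{n\ge4}2n\,6^n\eps_0^{n/14}$, which is less than $1$ for small $\eps_0$.
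\end{proof}

Let $X$ be either of the fields in Lemma~\ref{lem:cubes}. Say that $e$ has a defect of the second kind if $|X-X^r|>t/4$ somewhere in $B_e$. Each box $B_e$ meets at most $CR^3$ unit cubes. By \eqref{eq:c2}, the probability that $\ell$ given separated edges all have this defect is at most
\begin{equation}\label{eq:tail}
\Big(CR^3\exp\big(-cR^{-3}e^{\beta R^{1/10}/2}\big)\Big)^\ell\le\eps_0^\ell ,
\end{equation}
provided that $R$ is large.

Now take $X=\phi$. Fix $R$ so large that \eqref{eq:tail} holds and Proposition~\ref{prop:block} applies with $\eps=\eps_0$. Let the defect of the first kind be the failure of $A_e$; these failures are independent for separated edges. By Lemma~\ref{lem:peierls} and Proposition~\ref{prop:block}(b), the set $\{\phi>3t/4\}$ contains an unbounded path with positive probability. By ergodicity, this probability is one. \qed

\section{The percolation threshold for the Anderson model}\label{sec:and}

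\subsection{Upper bound. Proof of Theorem~\ref{thm:main}, first part}\label{sec:upper}
Let $q$ be given by \eqref{eq:yukawa}. Fix $R$ so large that Proposition~\ref{prop:block} applies with $\eps=\eps_0/2$ and \eqref{eq:tail} holds for $X=\Phi$. The numbers $R$, $r$ and $t$ do not depend on $\lambda$. Couple $\xi$ and $Z$ as in Lemma~\ref{lem:couple}.

This time, say that $e$ has a defect of the first kind if one of the following happens:
\begin{itemize}
\item $A_e$ fails;
\item $|\Phi^r-f|>t/4$ at some point of $B_e\cap m\Z^3$;
\item $|f(x)-f(y)|>t/4$ for some $x,y\in B_e$ with $|x-y|\le2m$.
\end{itemize}
By Lemma~\ref{lem:couple} and \eqref{eq:dudley}, the last two events have probability tending to $0$ with $m$, uniformly in $e$. For small $\lambda$ the defect thus has probability at most $\eps_0$. It is determined by $(\xi,Z)$ on the cubes of the partition which come within distance $r$ of $B_e$. So these defects are independent for separated edges.

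Apply Lemma~\ref{lem:peierls}, with the defects of the second kind defined by $X=\Phi$. With positive probability we obtain an infinite path of edges without defects, and then an unbounded path in $\{f>t\}$ as in Proposition~\ref{prop:block}(b). Consider the closed elementary cubes of the lattice $m\Z^3$ which meet this path. Their vertices form an infinite nearest-neighbor connected set. Each vertex is within $2m$ of a point of the path, and lies with it in the box of an edge without defects. Therefore, at each vertex,
\[
\Phi\ge t-3t/4=:h .
\]
By Lemma~\ref{lem:u}(ii) and \eqref{eq:Phi}, the set $\{1/u\le m^2e^{-\kappa h}\}$ percolates with positive probability, hence almost surely. Thus
\begin{equation}\label{eq:up}
\Ep\le m^2e^{-\kappa h}\le a\lambda-c\lambda^{7/4}.
\end{equation}

\subsection{Lower bound. Proof of Theorem~\ref{thm:main}, second part}\label{sec:lower}
We use a standard renormalization with slowly changing levels, as in \cite{RS}.

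Consider a nearest-neighbor path in $m\Z^3$ whose endpoints are at $\infty$-distance at least $\ell$. It visits a sequence of $\ell$ distinct unit cubes, starting with the cube of its first point, in which consecutive cubes touch. Given the first cube, there are at most $26^\ell$ such sequences. By \eqref{eq:c1} we can fix $T\ge1$, independent of $\lambda$, such that for every unit cube $P$ and every integer $\ell\ge1$,
\begin{equation}\label{eq:nopath}
\P\big\{\text{such a path starts in $P$ and lies in }\{\Phi\ge T\}\big\}\le e^{-\ell}.
\end{equation}
Define scales and levels by
\[
L_k=10^k\lceil\lambda^{-2}\rceil,\qquad M_k=m^{-2}e^{2\kappa T}+1-2^{-k},\qquad k\ge0 .
\]
Let $\cA_k(n)$ be the event that some path in $\{u\ge M_k\}\cap Q_{2L_k}(n)$ joins $Q_{L_k}(n)$ to the boundary of $Q_{2L_k}(n)$. Its probability $p_k$ does not depend on $n$.

Put $u^{(k)}_n=u_n^{Q_{L_k}(n)}\le u_n$. Let $\delta_k$ be the probability that $u-u^{(k)}>2^{-k-1}$ somewhere in $Q_{2L_{k+1}}$. Lemma~\ref{lem:u}(i), Markov's inequality and the bound $\lambda\ge L_k^{-1/2}$ give
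\begin{equation}\label{eq:delta}
\delta_k\le CL_k^5e^{-c\sqrt{L_k}} .
\end{equation}

\medskip\noindent\textbf{The initial scale.}
By \eqref{eq:hoef}, with probability tending to $1$ as $\lambda\to0$, we have $|w|\le\lambda^{0.7}$ and $D\le\lambda^{1.9}$ on $Q_{3L_0}$. By \eqref{eq:delta}, we may also assume that $u\le u^{(0)}+1$ on $Q_{2L_0}$. Parts (ii) and (iii) of Lemma~\ref{lem:u} then give
\begin{equation}\label{eq:close}
w\le\log(m^2u)\le w+C\lambda^{0.9}\qquad\text{on }Q_{2L_0}.
\end{equation}
Since $\lambda^{0.9}=o(\kappa)$, the inequality $u\ge M_0$ forces $\Phi\ge T$ there. By \eqref{eq:nopath},
\[
p_0\le o(1)+CL_0^3e^{-\lfloor mL_0\rfloor}\longrightarrow0\qquad\text{as }\lambda\to0 .
\]

\medskip\noindent\textbf{The induction.}
A path realizing $\cA_{k+1}(0)$ meets $Q_{L_k}(n)$ and $Q_{L_k}(n')$ for some $n,n'\in L_k\Z^3$ with $|n|_\infty=10L_k$ and $|n'|_\infty=20L_k$. The number of such pairs is an absolute constant $C_1$.

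Outside an event of probability $\delta_k$, we have $u^{(k)}\ge M_k$ along this path. Then $\cA_k(n)$ and $\cA_k(n')$ both occur with $u^{(k)}$ in place of $u$. These two modified events depend on the potential in the disjoint cubes $Q_{3L_k}(n)$ and $Q_{3L_k}(n')$, and each has probability at most $p_k$. Hence
\[
p_{k+1}\le C_1p_k^2+\delta_k .
\]
For small $\lambda$ we have $p_0\le1/(4C_1)$ and $\delta_k\le2^{-k}/(16C_1)$ for all $k$. By induction, $p_k\le2^{-k}/(4C_1)$. Consequently $\{u\ge M_0+1\}$ almost surely does not percolate, and
\begin{equation}\label{eq:low}
\Ep\ge\frac1{M_0+1}\ge m^2e^{-3\kappa T}\ge a\lambda-C\lambda^{7/4}.
\end{equation}
Together with \eqref{eq:up}, this proves Theorem~\ref{thm:main}. \qed

\subsection{Localization beyond the threshold. Proof of Theorem~\ref{thm:loc}}
We now take $\eta=\lambda$ in place of $\eta=m$. This makes the linear term of $W^\eta$, which is responsible for the exponent $7/4$, smaller than the quadratic one. By \eqref{eq:hoef} and \eqref{eq:W}, for any law,
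\begin{equation}\label{eq:Wtail}
\P\{W^\lambda_n\le a\lambda-s\lambda^2\}\le Ce^{-cs},\qquad3\le s\le\lambda^{-2}.
\end{equation}

Assume that $\omega_0$ has a bounded density. Let $\mathcal G_S(n;E)=(H_S-E)^{-1}(0,n)$, understood as $0$ unless $0,n\in S$. We use two results of \cite{ASFH}. By Lemma 2.1 there, $\E|\mathcal G_S(n;E)|^{1/2}\le C\lambda^{-1/2}$. By Theorem 1.1 there, and its consequences in Section 1.a and Appendix A, there is a constant $C_2$ such that $H$ is localized in a bounded open interval $I$ whenever, for some $L\ge1$,
\begin{equation}\label{eq:asfh}
C_2\lambda^{-1/4}L^2\sup_{E\in I}\ \sup_{S\subset Q_L}\ \sum_{|n|_\infty=L}\E|\mathcal G_S(n;E)|^{1/4}\le\frac12 .
\end{equation}

Take $L=\lceil\lambda^{-3}\rceil$, $s=A\log(1/\lambda)$ and $I=(-1,\,a\lambda-(s+1)\lambda^2)$. By \eqref{eq:Wtail} and \eqref{eq:HW}, the following holds outside an event of probability $CL^3\lambda^{cA}$: for all $S\subset Q_L$ and $E\in I$, the spectrum of $H_S-E$ lies in $[\lambda^2,14]$. In that case
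\[
(H_S-E)^{-1}=\frac1{14}\sum_{j\ge0}\Big(1-\frac{H_S-E}{14}\Big)^j .
\]
If $|n|_\infty=L$, the terms with $j<L$ do not contribute to the entry $(0,n)$. So $|\mathcal G_S(n;E)|\le\lambda^{-2}e^{-1/(14\lambda)}$. On the exceptional event we use the Cauchy--Schwarz inequality. The left-hand side of \eqref{eq:asfh} is then at most
\[
C\lambda^{-1/4}L^4\Big(\lambda^{-1/2}e^{-1/(56\lambda)}+\lambda^{-1/4}\big(L^3\lambda^{cA}\big)^{1/2}\Big).
\]
This tends to $0$ with $\lambda$ if the constant $A$ is large. Since $H\ge0$, Theorem~\ref{thm:loc} follows. So does Corollary~\ref{cor:gap}, because $\lambda^2\log(1/\lambda)=o(\lambda^{7/4})$. \qed

\subsection{The volume of the allowed region. Proof of Corollary~\ref{cor:ids}}
By \eqref{eq:close}, the difference $\kappa^{-1}\log(m^2u_0)-\Phi(0)$ tends to $0$ in probability. By Lemma~\ref{lem:couple} and \eqref{eq:c2}, $\Phi(0)$ converges in law to the non-degenerate centered Gaussian variable $\phi(0)$. The event $0\in\Omega_{\Ep}$ reads
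\[
\kappa^{-1}\log(m^2u_0)\ge\kappa^{-1}\log(m^2/\Ep),
\]
and the right-hand side lies in $[h,3T]$ by \eqref{eq:up} and \eqref{eq:low}. This proves the first claim.

By \eqref{eq:HW} and the min-max principle, the number of eigenvalues of $H_{Q_L}$ up to $E$ is at most the number of $n\in Q_L$ with $W_n^\lambda\le E$. Taking expectations, dividing by the volume and letting $L\to\infty$, we get $N(E)\le\P\{W_0^\lambda\le E\}$. The second claim now follows from \eqref{eq:up} and \eqref{eq:Wtail} with $s=c\lambda^{-1/4}$. \qed

\appendix
\section{Estimates for the linear fields}

We identify a function on $m\Z^3$ with the step function which is constant on the cells $y+[-m/2,m/2)^3$. All norms below are those of $L^2(\R^3)$.

\subsection{The rescaled Green's function}

\begin{lemma}\label{lem:kernel}
Uniformly in $0<m\le1$ and $y\in m\Z^3$,
\[
\|e^{|x|/4}q_m\|\le C,\qquad\|q_m(\cdot+y)-q_m\|\le C|y|^{1/4}.
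\]
Moreover, $q_m$ converges in $L^2$ to the kernel \eqref{eq:yukawa} as $m\to0$.
\end{lemma}

\begin{proof}
We have
\[
m^3\sum_{x\in m\Z^3}q_m(x)e^{-ip\cdot x}=\frac1{1+e_m(p)},\qquad e_m(p)=\frac2{m^2}\sum_{j=1}^3(1-\cos mp_j),
\]
and $e_m(p)\ge4|p|^2/\pi^2$ on $[-\pi/m,\pi/m]^3$. The second bound follows from Plancherel's identity and $|e^{ip\cdot y}-1|^2\le4|p|^{1/2}|y|^{1/2}$.

If one coordinate $p_j$ is given an imaginary part of modulus at most $1/2$, the real part of $1+e_m$ decreases by at most $2m^{-2}(\cosh(m/2)-1)\le1/2$. Shifting the contour therefore gives $\|e^{\pm x_j/2}q_m\|\le C$. The first bound follows, since $|x|\le2|x|_\infty$.

Finally, the Fourier transform of the step function $q_m$ converges pointwise to $(1+|p|^2)^{-1}$, and $\|q_m\|\to\|q\|$ by dominated convergence. These two facts imply convergence in $L^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cubes}}
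Let $Y$ be a field of either type whose kernel $k$ satisfies
\begin{equation}\label{eq:k}
\|e^{\beta|x|/2}k\|\le1,\qquad\|k(\cdot+y)-k\|\le|y|^{\beta/2}.
\end{equation}
By \eqref{eq:q} and Lemma~\ref{lem:kernel}, this applies to $Y=cX$. It also applies to $Y=ce^{\beta r/4}(X-X^r)$. Indeed, the kernel of $X-X^r$ vanishes at the points with $|x|\le r/2$, and its increments have norm at most
\[
C\min\big(e^{-\beta r/2},|y|^\beta\big)\le Ce^{-\beta r/4}|y|^{\beta/2}.
\]
It is thus enough to prove \eqref{eq:c1} for $Y$.

The increments of $Y$ are sub-Gaussian, by Hoeffding's inequality in the discrete case. So \eqref{eq:dudley} shows that $F=\sum_{i=1}^\ell\sup_{P_i}|Y|$ has mean at most $C\ell$. Moreover, $F$ is a supremum of linear forms in the noise, with kernels $\sum_i\pm k(x_i-\cdot)$, where $x_i\in P_i$. By \eqref{eq:k}, the squared norm of such a kernel is at most
\[
C\sum_{i,j}e^{-\beta|x_i-x_j|/2}\le C\ell .
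\]
Therefore $\P\{F\ge\E F+s\}\le e^{-cs^2/\ell}$. In the Gaussian case this is the concentration inequality for suprema \cite[Theorem 5.8]{BLM}. In the discrete case it is the one for convex Lipschitz functions of bounded independent variables \cite[Theorem 6.10]{BLM}. The event in \eqref{eq:c1} implies $F\ge T\ell$, and the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:couple}}
Let $\xi^m$ be the step function equal to $m^{-3/2}\xi_y$ on the cell of $y$. Then $\E\ipc{k}{\xi^m}^2\le\|k\|^2$ for every $k$. For $x\in m\Z^3$ we can write
\[
\Phi^r(x)=\ipc{k_x}{\xi^m},\qquad\phi^r(x)=Z(g_x),\qquad g_x=q^r(x-\cdot),
\]
where $k_x$ is the translated and truncated discrete kernel. By Lemma~\ref{lem:kernel}, $\|k_x-g_x\|\to0$ uniformly in $x$.

Group the cells into cubes of side $m\lfloor m^{-1/2}\rfloor$, and let $\{\varphi_j\}$ be the normalized indicators of these cubes. By the central limit theorem, $\ipc{\varphi_j}{\xi^m}$ converges in law to a standard Gaussian variable, and its variance is $1$. It can therefore be coupled with $Z(\varphi_j)$ so that their difference $d_j$ tends to $0$ in mean square. Complete this to a coupling of the two noises on the cube by sampling from the conditional laws, and do so independently and identically on all cubes.

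Let $\Pi$ be the orthogonal projection onto the span of the $\varphi_j$. The cubes shrink, so $\|\Pi g_x-g_x\|\to0$ uniformly in $x$. Now
\[
\Phi^r(x)-\phi^r(x)=\ipc{k_x-\Pi g_x}{\xi^m}+\sum_j\ipc{g_x}{\varphi_j}\,d_j+Z(\Pi g_x-g_x).
\]
The $d_j$ are independent and centered. Hence all three terms tend to $0$ in mean square, uniformly in $x$.

Finally, choose a $\delta$-net of $P\cap m\Z^3$ with at most $C\delta^{-3}$ points. For fixed $\delta$, the expected maximum of $|\Phi^r-\phi^r|$ on the net tends to $0$. By \eqref{eq:dudley}, applied to both fields, the remaining points add at most $C\delta^{1/4}\sqrt{\log(1/\delta)}$, uniformly in $m$ and $P$. Let $m\to0$ and then $\delta\to0$. \qed

\end{document}
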